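\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fr}{\mathfrak}
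\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}

\title{Difference equations with prescribed local information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the Deligne--Simpson problem for difference equations with a reductive structure group: which collections of local types belong to an irreducible equation? We solve it on elliptic curves, and for shift and $q$-difference equations whose formal types are regular. No genericity is assumed of the singular orbits or the exponents. Besides the condition imposed by the determinant there is exactly one obstruction, and it affects only the smallest singularities in types $A$ and $C$. On an elliptic curve, the equation can be chosen so that its Galois group contains the derived group. For arbitrary formal types, we show that the determinant condition suffices once the local types are large enough.
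\end{abstract}

\section{Statements}

A linear difference equation has a local type at each orbit of the shift, and a formal type at each fixed point. Herrad\'on Cueto \cite{H} defines the local type of a difference module on the affine line, proves a gluing theorem for it, and matches it with the local data of a $D$-module through the Mellin transform. Our subject is the inverse question, which asks for the collections of local data that are realized by an irreducible equation.

For differential equations this is the Deligne--Simpson problem. When the structure group is $\GL_n$ it has a large literature, including \cite{Si,Ka,CB,Ko,Ar}. For difference equations with group $\GL_n$, inverse problems go back to Birkhoff \cite{Bi}. Spaces of equations with given local data are studied in \cite{Bo,AB}, an analogue of middle convolution is constructed in \cite{SY}, and Rains \cite{Ra} treats a commutative relaxation of the problem by means of rational surfaces.

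Much less is known for other groups, even in the differential case. There, Jakob and Yun \cite{JY} solve the problem for every reductive group when there are two singular points, one regular singular and one isoclinic. The Mellin transform does not preserve tensor products, so it does not carry such results over to difference equations. Moduli spaces of difference equations with reductive structure group, and their commutative limits, appear in \cite{HM,EP}. We know of no earlier criterion for them to contain an irreducible equation.

We give such a criterion for the three classical kinds of difference equations. The method is to bound the dimension of a moduli space from below and the dimension of its reducible locus from above, as Crawley-Boevey does for quivers (see \cite{CB}). Here the upper bound comes from the Mirkovi\'c--Vilonen dimension formula \cite{MV}. It turns out to be sharp enough to detect every exception.

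\subsection{The local data}

Let $(X,\tau)$ be one of the following complex curves with an automorphism:
\begin{itemize}
\item $X=\A^1$ and $\tau z=z+1$;
\item $X=\Gm$ and $\tau z=qz$, where $q$ is not a root of unity;
\item $X$ is an elliptic curve and $\tau z=z+q$, where $q$ has infinite order.
\end{itemize}
Let $\ov X$ be the smooth completion of $X$. We call the points of $\ov X\setminus X$ the \textbf{ends}. At any point of $\ov X$ we write $t$ for a local coordinate, $\cO=\C[[t]]$ and $F=\C((t))$. At an end, $t$ is $1/z$ or $z$. We write $f^\tau=f\circ\tau$.

Let $G$ be a connected reductive group whose derived group $G'$ is almost simple and simply connected. Remark~\ref{rem:groups} explains how to pass to other groups. We fix a maximal torus $T$ inside a Borel subgroup, and we denote by $\det$ the map from $G$ to the torus $C=G/G'$.

A \textbf{$G$-equation} is an equation $y^\tau=Ay$ with $A\in G(\C(X))$, taken up to the gauge transformations $A\mapsto g^\tau Ag^{-1}$. It is \textbf{irreducible} if no gauge transformation moves $A$ into a proper parabolic subgroup. Its \textbf{local type} at the orbit of $x\in X$ is the dominant coweight $\lambda$ such that, at $z=x$,
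\[
A(\tau^nz)A(\tau^{n-1}z)\cdots A(\tau^{-n}z)\in G(\cO)\,t^\lambda\, G(\cO)\qquad\text{for }n\gg0 .
\]
For $\GL_n$, this records the relative position of the left and right lattices of \cite{H}. The \textbf{formal type} at an end is the class of $A$ under gauge transformations in $G(F)$.

\begin{definition}
A \textbf{local datum} consists of points $x_1,\dots,x_k\in X$ in distinct orbits, dominant coweights $\lambda_1,\dots,\lambda_k$, and an element $b_e\in G(F)$ for each end $e$. A \textbf{solution} is a $G$-equation with local type $\lambda_i$ at the orbit of $x_i$, local type $0$ at all other orbits, and formal type $b_e$ at $e$.

The datum satisfies the \textbf{determinant condition} if its image in $C$ has a solution.
\end{definition}

Let $\lambda_e$ be the dominant coweight with $b_e\in G(\cO)t^{\lambda_e}G(\cO)$. We call the $x_i$ and the ends the \textbf{marked points}, and we put
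\[
\Lambda=\sum_i\lambda_i+\sum_e\lambda_e .
\]
The determinant condition implies that $\Lambda$ lies in the coroot lattice.

\subsection{Regular formal types}

Consider a formal type
\[
b=t^\nu a(1+t)^h\quad(X=\A^1),\qquad\qquad b=t^\nu a\quad(X=\Gm),
\]
where $\nu$ is a coweight, $a\in T$ and $h\in\fr t=\operatorname{Lie}T$. We say that $b$ is \textbf{nontrivial on} a character $w$ of $T$ if either $\pair w\nu\neq0$ or $w(a)\ne1$. On $\Gm$ the second condition is replaced by $w(a)\notin q^\Z$. We call $b$ \textbf{regular} if it is nontrivial on every root, and \textbf{strongly regular} if it is nontrivial on every nonzero element of the root lattice. For $\GL_n$ and scalar $\nu$, regularity is Birkhoff's hypothesis on the leading coefficient. It puts no restriction on $h$.

For such formal types, the determinant condition says that every character $\chi$ of $G$ satisfies $\pair\chi\Lambda=0$ and, with $n_i=\pair\chi{\lambda_i}$,
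\[
\chi(h)+\sum n_ix_i\in\Z,\qquad \frac{\chi(a_\infty)}{\chi(a_0)}\prod(-x_i)^{n_i}\in q^\Z,\qquad\text{or}\qquad \sum n_ix_i\in\Z q,
\]
according as $X$ is $\A^1$, $\Gm$ or elliptic.

Let $V$ be a representation of $G$ and let $S$ be an equation of rank one. A local datum for $G$ determines one for $V\otimes S^{-1}$, whose coweights are lists of integers. We call these integers, at all orbits and all ends, its \textbf{entries}.

\begin{definition}\label{def:obstructed}
A local datum with regular formal types is \textbf{obstructed} if the following hold.
\begin{enumerate}
\item $G'$ is $\SL_n$ or $\Sp_n$, and $\Lambda$ is the coroot $\theta^\vee$ of the highest root $\theta$.
\item There are a representation $V$ of $G$, restricting to the standard representation of $G'$ or its dual, and a rank one equation $S$, with two properties. The only nonzero entries of $V\otimes S^{-1}$ are a single $1$ and a single $-1$, and the formal type of $V\otimes S^{-1}$ at each end has a trivial summand.
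\end{enumerate}
\end{definition}

\begin{THEOREM}\label{thm:regular}
Consider a local datum with $\Lambda\neq0$ whose formal types are regular.
\begin{enumerate}
\item It has an irreducible solution if and only if it satisfies the determinant condition and is not obstructed.
\item If these conditions hold and the formal types are strongly regular, it has a solution whose Galois group contains $G'$.
\end{enumerate}
\end{THEOREM}

An elliptic curve has no ends, so there the hypotheses on formal types are empty. For instance, we obtain the following.

\begin{corollary}
Let $X$ be an elliptic curve and let $G$ be almost simple and simply connected. Any nonzero dominant coweights $\lambda_1,\dots,\lambda_k$ with $k\geq1$, placed at any $k$ distinct orbits, are the nonzero local types of an equation with Galois group $G$, with one exception. If $G$ is $\SL_n$ or $\Sp_n$, $k=1$ and $\lambda_1=\theta^\vee$, then every solution is reducible.
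\end{corollary}

\begin{example}
Let $X=\A^1$, $G=\GL_2$, $\lambda_1=\lambda_2=(1,0)$ and $\nu=(-1,-1)$. This is the datum of a contiguity relation for the Gauss hypergeometric function. The determinant condition reads $h_1+h_2+x_1+x_2\in\Z$. The datum is obstructed exactly when some $h_j+x_i$ is an integer, which is the classical criterion for reducibility.
\end{example}

\begin{remark}\label{rem:groups}
The restriction on $G$ is not essential. If $G'$ is simply connected, then $G$ is a fibered product over $C$ of groups as above, and irreducibility can be checked on each of them. Our proof produces solutions with any prescribed determinant, so these can be assembled. A general connected reductive group is the quotient of such a group by a central torus, and equations lift along the quotient. Hence a datum has an irreducible solution if and only if one of its lifts does, where a lift may have additional central local types. In this way the first part of Theorem~\ref{thm:regular} decides the question whenever $\Lambda$ is nonzero on each simple factor.
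\end{remark}

\subsection{Arbitrary formal types}

Let $\rho$ be half the sum of the positive roots.

\begin{THEOREM}\label{thm:large}
Let $X$ be $\A^1$ or $\Gm$, and fix arbitrary formal types $b_e$. There is a constant $N$ such that every local datum with these formal types and with $\pair\rho{\sum_i\lambda_i}\geq N$ has an irreducible solution, provided it satisfies the determinant condition.
\end{THEOREM}

For given formal types, this leaves finitely many values of $\sum\lambda_i$ modulo the center. When the formal types are not regular, we do not settle these remaining cases.

Section~\ref{sec:models} introduces the moduli spaces, and Section~\ref{sec:reductions} bounds the loci where the structure group reduces. Section~\ref{sec:existence} shows that the spaces are not empty, and Section~\ref{sec:obstructed} deals with obstructed data. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

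\section{Difference equations and their models}\label{sec:models}

We write $W$ for the Weyl group, $\alpha_j$ for the simple roots and $Q^\vee$ for the coroot lattice. Since $G'$ is simply connected, $Q^\vee$ is the kernel of the surjection $X_*(T)\to X_*(C)$. A prime on a subgroup or Lie subalgebra denotes its intersection with $G'$ or $\fr g'$.

A \textbf{reduction} of an equation $A$ to a closed subgroup $H$ is a rational map $s:X\dashrightarrow G/H$ with $s^\tau=As$. We use the Tannakian description of the Galois group \cite{PS,An}. It is a subgroup of $G$, and it is conjugate into $H$ exactly when there is a reduction to $H$. The subquotients of the difference module attached to a representation correspond to the subquotients of that representation under the Galois group.

A closed subgroup that lies in no proper parabolic is reductive. Its centralizer is then reductive and contains no noncentral torus. Therefore, for an irreducible equation, the module $\fr g'$ has no trivial subquotient. The same holds for equations with values in a Levi subgroup.

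\subsection{Coweights}

For a dominant coweight $\lambda$, let $\Pi(\lambda)$ be the set of coweights whose dominant conjugate is $\le\lambda$. We use two standard facts. First, $\Pi(\lambda+\lambda')=\Pi(\lambda)+\Pi(\lambda')$. Second, if $\Lambda\in Q^\vee$ is dominant and nonzero, then all its coefficients in the simple coroots are positive, and $\Pi(\Lambda)$ contains $0$ and the coroots of the long roots.

The Schubert variety $\Gr^{\le\lambda}\subset G(F)/G(\cO)$ is irreducible of dimension $\pair{2\rho}\lambda$.

\begin{lemma}\label{lem:MV}
Let $P$ be a standard parabolic with Levi quotient $L$, and let $\mu$ be an $L$-dominant coweight. Consider the points of $P(F)/P(\cO)$ that lie in $\Gr^{\le\lambda}$ and have type $\mu$ in $L(F)/L(\cO)$. This set is empty unless $\mu\in\Pi(\lambda)$, and its dimension is at most $\pair\rho{\lambda+\mu}$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the Borel subgroup. By \cite[Theorem 3.2]{MV}, the intersection $U(F)t^\mu\cap\Gr^{\le\lambda}$ is empty unless $\mu\in\Pi(\lambda)$, in which case it has dimension $\pair\rho{\lambda+\mu}$. The orbit $(U\cap L)(\cO)t^\mu$ is open in $L(\cO)t^\mu$, and its preimage lies in $U(F)t^\mu$. Finitely many $L(\cO)$-translates of this preimage cover our set.
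\end{proof}

\subsection{Formal types}

Let $D$ be the polar divisor of the invariant form on $X$. It is $2[\infty]$, $[0]+[\infty]$ or $0$, and $\tau$ acts trivially on $\cO_D$. Let $K_m$ be the kernel of $G(\cO)\to G(\cO/t^m)$.

\begin{lemma}\label{lem:formal}
Let $b$ be a regular formal type at an end where $D$ has multiplicity $d$.
\begin{enumerate}
\item Every element of $K_dbK_d$ equals $g^\tau bg^{-1}$ for some $g\in K_dT(\cO)$.
\item If $X=\A^1$, every element of $K_1t^\nu a$ is gauge equivalent to $t^\nu a(1+t)^{h'}$ for some $h'\in\fr t$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $K_mbK_m$ is equivalent under $K_m$ to $kb$ with $k\in K_m$. We try to remove the class of $k$ in $K_m/K_{m+1}=\fr g$, one root space at a time. Let $u\in K_m$ lie in the root subgroup of $\alpha$.

If $\pair\alpha\nu>0$, a gauge transformation moves a factor $u$ from the left of $b$ to its right. It can then be brought back to the left as an element of $K_{m+1}$, by conjugating with $b$. If $\pair\alpha\nu<0$, then $ub=b(b^{-1}ub)$ with $b^{-1}ub\in K_{m+1}$, and a gauge transformation moves this factor to the left. If $\pair\alpha\nu=0$, the gauge transformation $\exp(t^m\xi)$ with $\xi\in\fr g_\alpha$ changes the class of $k$ by $(1-\alpha(a))\xi$ on $\A^1$, and by $(q^{\pm m}-\alpha(a))\xi$ on $\Gm$. These scalars are nonzero.

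On $\Gm$ the component in $\fr t$ is removed in the same way, because $q^{\pm m}\ne1$. On $\A^1$, the gauge transformation $\exp(t^{m-1}\xi)$ with $\xi\in\fr t$ and $m\ge2$ changes the class of $k$ by $-(m-1)\xi$. For $m=1$, the component in $\fr t$ is absorbed into $h'$. The product of all these gauge transformations converges.
\end{proof}

\begin{lemma}\label{lem:formalReduction}
Let $s\in(G/H)(F)$ satisfy $s^\tau=bs$. Suppose that $H$ is parabolic and $b$ is regular, or that $H$ is reductive and contains the center and $b$ is strongly regular. Then $s$ is constant and fixed by $T$.
\end{lemma}

\begin{proof}
If $b$ is nontrivial on $w$, then $f^\tau=w(b)f$ has no nonzero solution in $F$, as one sees from the leading term. In the first case $s$ lies in a Bruhat cell, which is an affine space on which $T$ acts through roots. So all coordinates of $s$ vanish. In the second case we embed $G/H$ in a representation of the adjoint group. The coordinates of nonzero weight vanish, and those of weight zero are $\tau$-invariant, hence constant.
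\end{proof}

\subsection{Models}

A \textbf{model} is a $G$-bundle $\cE$ on $\ov X$ with a rational isomorphism $\varphi:\cE\dashrightarrow\tau^*\cE$. Since $\cE$ is generically trivial, a model defines a $G$-equation.

\begin{construction}\label{con:model}
Given a solution of a local datum, we modify the trivial bundle at finitely many points. At $\tau^nx_i$ with $n>0$, we use the lattice transported by the equation from $\tau^mx_i$ for $m\gg0$. For $n\le0$ we use the one transported from $m\ll0$. We do the same on the remaining orbits, where the two prescriptions agree. At an end $e$ we use a formal gauge in which the equation is $b_e$. The result is a model for which $\varphi$ has type $\lambda_i$ at $x_i$, equals $b_e$ at $e$, and is an isomorphism elsewhere.
\end{construction}

From now on the datum satisfies the determinant condition. We fix a solution of its image in $C$, with a model $(\delta,\psi)$ as above. For $c\ge0$, a \textbf{framing} of a bundle is a trivialization over $cD$. The bundle $\delta$ comes with one. At an end $e$, let $K_e\subset G(\cO)$ be the congruence subgroup of level $cD$. At $x_i$, put $K_{x_i}=G(\cO)$.

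\begin{definition}
The stack $\M_c$ classifies framed models $(\cE,\varphi)$, together with an isomorphism of framed models $\det(\cE,\varphi)\cong(\delta,\psi)$, subject to three conditions:
\begin{enumerate}
\item $\varphi$ is an isomorphism away from the marked points;
\item $\varphi$ has type $\le\lambda_i$ at $x_i$;
\item $\varphi\in K_eb_eK_e$ at each end $e$, in a formal trivialization that extends the framing.
\end{enumerate}
\end{definition}

If the $b_e$ are regular, every point of $\M_1$ has formal types $b_e$, by Lemma~\ref{lem:formal}.

\begin{proposition}\label{prop:lower}
Every component of $\M_c$ has dimension at least $\pair{2\rho}\Lambda$. If the $b_e$ vary over a smooth irreducible variety $Z$, with $\lambda_e$ and $\det b_e$ fixed, then every component of the total space has dimension at least $\pair{2\rho}\Lambda+\dim Z$.
\end{proposition}

\begin{proof}
Let $\cB$ and $\cB'$ be the stacks of framed $G$-bundles with determinant $\delta$ and $\tau^*\delta$. They are smooth and equidimensional, and $\tau^*$ identifies them. Let $\cH$ classify triples $(\cE,\cE',\varphi)$, where $\varphi:\cE\dashrightarrow\cE'$ has determinant $\psi$ and satisfies the three conditions. Then $\cH\to\cB'$ is a fibration with fiber
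\[
\prod_i\Gr^{\le\lambda_i}\times\prod_eK_eb_eK_e/K_e ,
\]
which is irreducible of dimension $\pair{2\rho}\Lambda$. The stack $\M_c$ is the fibered product of $\cH\to\cB\times\cB'$ with the graph of $\tau^*$. So its components have dimension at least $\dim\cH-\dim\cB'$. The same argument applies over $Z$.
\end{proof}

\section{Reductions of the structure group}\label{sec:reductions}

\subsection{A bound for the dimension}

Let $H\subset G$ be a closed subgroup that contains the center. An \textbf{$H$-structure} on a point of $\M_c$ is a reduction of $\cE$ to $H$, defined on all of $\ov X$ and preserved by $\varphi$. If $c>0$, we require that at each end the framing identify the reduction with one of the finitely many $T$-fixed points of $G/H$. At that end we identify $H$ with the stabilizer of this point.

At a marked point $y$, put $K_y^H=K_y\cap H(F)$. The map $\varphi$ determines a $K^H_y$-orbit in $H(F)/K_y^H$, which we call its position.

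\begin{lemma}\label{lem:upper}
For each marked point $y$, let $\Sigma_y\subset H(F)/K_y^H$ be a smooth, equidimensional, $K_y^H$-stable subvariety. At each of its points, the stack of $H$-structures with positions in the $\Sigma_y$ has dimension at most
\[
\sum_y\dim\Sigma_y+\epsilon,
\]
where $\epsilon$ is the number of trivial composition factors of the difference module $\fr h'$.
\end{lemma}

\begin{proof}
As in Proposition~\ref{prop:lower}, this stack is the fibered product of a map $(p,p'):\cH_H\to\cB_H\times\cB'_H$ with the graph of $\tau^*$. Now all three stacks are smooth, and $p'$ has relative dimension $\sum\dim\Sigma_y$. So it is enough to show that the cokernel of $dp'-\tau^*dp$ has dimension at most $\epsilon$.

The target of this map is $H^1(\ov X,\fr h'_{\tau^*\cE}(-cD))$. By Serre duality, a linear form on it is given by residues against $\sigma\omega$, where $\omega$ is the invariant form and $\sigma$ is a rational section of the dual of $\fr h'_{\tau^*\cE}$. Take an unmarked point $x$ and any Laurent germ $\xi$ of $\fr h'_\cE$ at $x$. Regluing $\cE$ by $\xi$ and $\cE'$ by $\varphi\xi$ gives a tangent vector to $\cH_H$, whose image is the class of $\varphi\xi-\tau^*\xi$. If the linear form vanishes on all these classes, then $\varphi^*\sigma=(\tau^{-1})^*\sigma$. Hence the dual of the cokernel embeds in the space of rational solutions of the module dual to $\fr h'$.
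\end{proof}

The map that forgets an $H$-structure is representable, so it does not increase dimension. All our stacks are countable unions of stacks of finite type. A point is \textbf{very general} if it avoids a given countable union of proper closed substacks.

\subsection{Parabolic reductions}

In the rest of this section the formal types are regular, $\Lambda\ne0$ and $c=1$.

\begin{definition}
An equation is \textbf{clean} if, for every reduction to a parabolic $P$, the difference module attached to the nilradical $\fr u$ of $\fr p$ has no trivial subquotient.
\end{definition}

If $X$ has an end, every point of $\M_1$ is clean. Indeed, by Lemma~\ref{lem:formalReduction} the module $\fr u$ is formally a sum of the nontrivial rank one modules $\alpha(b_e)$.

\begin{proposition}\label{prop:parabolic}
The clean points of $\M_1$ lie in a countable union of substacks of dimension at most $\pair{2\rho}\Lambda$. If the datum is not obstructed, those clean points that are reducible, or have local type different from $\lambda_i$ at some $x_i$, lie in a countable union of substacks of strictly smaller dimension.
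\end{proposition}

\begin{proof}
Take a clean point, and reduce it to a standard parabolic $P$ that is as small as possible. We allow $P=G$. Let $L$ be the Levi quotient, and let $J$ index the simple roots that are not roots of $L$. The induced $L$-equation is irreducible. So the only trivial composition factors of $\fr p'$ come from the center of $\fr l$, and $\epsilon=|J|$.

The reduction extends over $\ov X$ because $G/P$ is proper. By Lemmas~\ref{lem:formal} and~\ref{lem:formalReduction} it is a $P$-structure, and its position at an end $e$ is the orbit of $b_e$. Let $\mu_y\in\Pi(\lambda_y)$ be the $L$-dominant type of $\varphi$ at the marked point $y$. At an end, $\mu_e$ is conjugate to $\lambda_e$, and the orbit has dimension
\[
\sum_{\alpha>0}\max(\pair\alpha{\mu_e},0)=\pair\rho{\lambda_e+\mu_e}.
\]
At $x_i$, we cut the set in Lemma~\ref{lem:MV} into smooth $P(\cO)$-stable pieces. Put $\mu=\sum_y\mu_y$. By Lemma~\ref{lem:upper}, our point belongs to one of countably many families, and that family has dimension at most
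\begin{equation}\label{eq:bound}
\pair\rho{\Lambda+\mu}+|J|=\pair{2\rho}\Lambda-\bigl(\pair\rho{\Lambda-\mu}-|J|\bigr).
\end{equation}

A line bundle and its pullback by $\tau$ have the same degree. Therefore every character of $P$ vanishes on $\mu$, and $\mu$ is a combination of coroots of $L$. Write $\Lambda=\sum c_j\alpha_j^\vee$, with all $c_j\geq1$. Then $\Lambda-\mu$ is a nonnegative combination of simple coroots, and its coefficient at $j\in J$ is $c_j$. It follows that $\pair\rho{\Lambda-\mu}\ge|J|$, which proves the first assertion.

Suppose that equality holds. Then $\Lambda-\mu=\sum_{j\in J}\alpha_j^\vee$, and $c_j=1$ for $j\in J$. If $J$ is empty, the equation is irreducible and has local types $\lambda_i$. It remains to show that the datum is obstructed when $J$ is not empty.

Choose $y_0$ with $\mu_{y_0}\ne\lambda_{y_0}$. Some $\alpha_j^\vee$ that occurs in $\lambda_{y_0}-\mu_{y_0}$ has $\pair{\alpha_j}{\lambda_{y_0}}>0$. Otherwise this difference would be orthogonal to $\lambda_{y_0}$, and $\mu_{y_0}$ would be longer than $\lambda_{y_0}$. We have $j\in J$, so $c_j=1$ and
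\[
1\le\pair{\alpha_j}\Lambda=2-\sum_{l\ne j}c_l\,|\pair{\alpha_j}{\alpha_l^\vee}| .
\]
Thus $j$ has at most one neighbor $l$ in the Dynkin diagram, and for it $c_l=1$ and $\pair{\alpha_j}{\alpha_l^\vee}=-1$. The inequality $\pair{\alpha_l}\Lambda\ge0$ leaves two possibilities. Either $\pair{\alpha_l}{\alpha_j^\vee}=-2$ and $l$ has no other neighbor, or $\pair{\alpha_l}{\alpha_j^\vee}=-1$ and $l$ has at most one other neighbor $l'$, with $c_{l'}=1$ and $\pair{\alpha_l}{\alpha_{l'}^\vee}=-1$. Continuing along the diagram, we find that it has type $A$ or $C$ and that $\Lambda=\sum_l\alpha_l^\vee=\theta^\vee$. Moreover, the $j$th fundamental representation is the standard representation or its dual.

Extend this representation to a representation $V$ of $G$, with highest weight $\varpi$. As $j\in J$, the highest weight line is stable under $P$, and it gives a rank one subequation $S\subset V$. In particular, $V\otimes S^{-1}$ has a trivial formal summand at each end. The largest entry of $V\otimes S^{-1}$ at $y$ is $\pair\varpi{\lambda_y-\mu_y}$, which is $1$ at $y_0$ and $0$ elsewhere. The other entries at $y_0$ are at most $1-\pair{\alpha_j}{\lambda_{y_0}}\le0$. All the entries add up to zero, so exactly one is negative, and it equals $-1$. The datum is obstructed.
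\end{proof}

\subsection{Reductive reductions}

\begin{proposition}\label{prop:reductive}
Suppose that the formal types are strongly regular. The points of $\M_1$ that are irreducible solutions, and whose Galois group does not contain $G'$, lie in a countable union of substacks of dimension less than $\pair{2\rho}\Lambda$.
\end{proposition}

\begin{proof}
Let $H\neq G$ be the product of the Galois group and the center. It is reductive, so it belongs to one of countably many conjugacy classes. By irreducibility, $\epsilon=0$.

We claim that the reduction $s$ to $H$ is an $H$-structure. If $x\in X$ is unmarked, $s$ is regular at $x$ if and only if it is regular at $\tau x$. An orbit contains at most one marked point, so a single pole in $X$ would give infinitely many. At the ends we apply Lemmas~\ref{lem:formal} and~\ref{lem:formalReduction}. This proves the claim.

The position at $y$ is a single orbit, and its type is a cocharacter $\mu_y$ of $H$ that is conjugate in $G$ to $\lambda_y$. The dimension of this orbit is the sum of the positive weights of $\mu_y$ on $\fr h$. The same sum on $\fr g$ is $\pair{2\rho}{\lambda_y}$.

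Write $\fr g=\fr h\oplus\fr m$ as a representation of $H$. The centralizer of $\fr m$ in $\fr h$ is an ideal of $\fr g$ that does not contain $\fr g'$, so it is central. Since $\Lambda\ne0$, some $\mu_y$ is not central, and it has a nonzero weight on $\fr m$. It has a positive one because $\fr m$ is self-dual. Hence $\sum\dim\Sigma_y<\pair{2\rho}\Lambda$, and Lemma~\ref{lem:upper} finishes the proof.
\end{proof}

\section{Existence of models}\label{sec:existence}

In this section the formal types are again regular and $\Lambda\ne0$. We prove the following statement, treating rational and elliptic curves separately.

\begin{proposition}\label{prop:existence}
The stack $\M_1$ has a component whose very general point is clean.
\end{proposition}

\subsection{Rational curves}

\begin{lemma}\label{lem:start}
Let $\kappa_y$ be dominant coweights at finitely many points of $\mathbb P^1$, with sum in $Q^\vee$. There is an element of $G(\C(z))$ that has type $\kappa_y$ at each of these points and is regular elsewhere.
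\end{lemma}

\begin{proof}
The irreducible variety $\prod\Gr^{\le\kappa_y}$ parametrizes modifications of the trivial bundle. The locus where the modification is again trivial is open, because the trivial bundle on $\mathbb P^1$ is rigid. It is not empty: we can write $0=\sum\mu_y$ with $\mu_y\in\Pi(\kappa_y)$, and the modification by the $t^{\mu_y}$ comes from a $T$-bundle of degree zero. So this locus meets the product of the open Schubert cells.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence} for $\A^1$ and $\Gm$]
We only have to show that $\M_1$ is not empty. Let $Z$ be the space of formal types obtained by letting $h$ vary in $h+\fr t'$ on $\A^1$, and by letting $(a_0,a_\infty)$ vary in $a_0T'\times a_\infty T'$ on $\Gm$. We first find a solution for some regular point of $Z$.

Apply Lemma~\ref{lem:start} to the $\lambda_y$, obtaining $A$. After multiplying by a constant, we may assume that $\det A$ is the chosen $C$-equation. At an end, write $A=g_1t^\nu g_2$ with $g_1,g_2\in G(\cO)$. For $g\in G'$, the equation $gA$ is formally equivalent to $ut^\nu$, where $u=g_2^\tau gg_1$. As $g$ varies, $u(0)$ runs through a coset of $G'$.

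On $\A^1$ we choose $g$ so that $u(0)=a$, and we apply the second part of Lemma~\ref{lem:formal}. On $\Gm$, let $U_+MU_-$ be the open cell of $G$ defined by $\nu$. Gauge transformations in $G(\cO)\cap t^{-\nu}G(\cO)t^\nu$ allow us to multiply $u(0)$ on the left by $U_+$, to multiply it on the right by $U_-$, and to conjugate it by $M$. For very general $g$, we can thus bring $u(0)$ at both ends to an element $a'\in T$ with $t^\nu a'$ regular. Then we apply the first part of Lemma~\ref{lem:formal}.

The gauge transformation $t^\xi$, for $\xi\in X_*(T)$, replaces $h$ by $h-\xi$ on $\A^1$, and $a$ by $aq^{\pm\xi}$ on $\Gm$. Using it we arrange that our new formal types have determinant exactly $\det b_e$. They define a regular point of $Z$ over which $\M_1$ is not empty.

By Proposition~\ref{prop:parabolic}, the fiber over this point has dimension at most $\pair{2\rho}\Lambda$. By Proposition~\ref{prop:lower}, a component of the total space through that fiber dominates $Z$. So the fibers are nonempty over a dense open subset of $Z$. The points obtained from the original datum by gauge transformations $t^\xi$ at the ends, with $\xi\in Q^\vee$, are Zariski dense in $Z$. One of them lies in the open subset, and it represents the original formal types. Modifying the bundle at the ends gives a point of the original stack $\M_1$.
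\end{proof}

\subsection{Elliptic curves}

\begin{proof}[Proof of Proposition~\ref{prop:existence} for elliptic curves]
We construct a clean model with values in the normalizer of $T$. Lift $\deg\delta\in X_*(C)$ to a coweight $d$ that is central or dominant minuscule. If $d$ is central, let $w$ be any Coxeter element. Otherwise $d$ pairs nontrivially with a single simple root $\alpha_j$, which is long, and we take a Coxeter element $w$ whose leftmost factor is the reflection in $\alpha_j$. Then $d-wd$ is $0$ or $\alpha_j^\vee$, so it lies in $\Pi(\Lambda)$. Write $d-wd=\sum\mu_i$ with $\mu_i\in\Pi(\lambda_i)$.

We look for a $T$-bundle $\cT\in\Pic(X)\otimes X_*(T)$ of degree $d$ and determinant $\delta$, such that
\[
\tau^*\cT\cong w(\cT)\otimes\cO_X\Bigl(\sum\mu_i[x_i]\Bigr).
\]
For any $\cT$ with this degree and determinant, the two sides have equal degrees and isomorphic determinants. So they differ by an element of $\Pic^0(X)\otimes Q^\vee$. On this abelian variety $\tau^*$ is the identity and $1-w$ is an isogeny. We can therefore correct $\cT$ to obtain the isomorphism, and scale the isomorphism so that its determinant is $\psi$. A lift of $w$ to $G'$ identifies the $G$-bundles induced from $\cT$ and $w(\cT)$. This gives a point $m\in\M_1$.

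The Galois group of $m$ lies in the normalizer of $T$, and it maps onto the Galois group of the constant $W$-equation $w$. The latter is generated by $w$, because $f^\tau=\zeta f$ has no nonzero rational solution for a constant $\zeta\ne1$. Every lift of a Coxeter element is regular semisimple \cite{Ks}. A regular semisimple element of a parabolic has no eigenvalue $1$ on the nilradical. Hence $m$ is clean.

Let $\cN$ be a component through $m$. The points that are not clean form a countable union of constructible sets. If one of these were dense in $\cN$, there would be a family over a discrete valuation ring $R$ with special point $m$, whose generic point has a reduction to some $P$ and a trivial subquotient of $\fr u$.

Let $R'$ be the local ring of $X_R$ at the generic point of the special fiber. It is a $\tau$-stable discrete valuation ring with the same uniformizer as $R$. The reduction extends over $R'$ by properness, and the subquotient extends by saturation. Its invariant generator, multiplied by a power of the uniformizer, is a generator over $R'$. So $m$ would not be clean, which is a contradiction.
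\end{proof}

\section{Obstructed data}\label{sec:obstructed}

On rational curves the next statement is a form of Scott's inequality \cite{Sc}. On elliptic curves it is analogous to the fact that two matrices whose commutator has rank one have a common eigenvector \cite{Gu}.

\begin{proposition}\label{prop:obstructed}
Every solution of an obstructed datum is reducible.
\end{proposition}

\begin{proof}
Let $V$ and $S$ be as in Definition~\ref{def:obstructed}. The stabilizer of a line in $V$ or $V^*$ is a proper parabolic. So it is enough to find a rank one submodule of $V\otimes S^{-1}$ or of its dual.

Let $(\cW,\varphi)$ be a model of $V\otimes S^{-1}$ as in Construction~\ref{con:model}, viewed as a vector bundle. We choose it so that, at each end, $\varphi$ is diagonal with one entry equal to $1$. Put $\cW'=\varphi(\cW)+\tau^*\cW$. Both summands have colength one in $\cW'$.

Suppose first that $X$ is rational. The trivial summands define a surjection $\cW'\to\cO_D$. Its kernel $\cW''$ satisfies $\chi(\cW'')=\chi(\cW)-1$. We compute cohomology using the cover of $\ov X$ by $X$ and the formal disks at the ends. Since $\tau$ acts trivially on $\cO_D$, the map $\varphi-\tau^*$ sends the complex for $\cW$ into the complex for $\cW''$. Comparing Euler characteristics, it has a kernel on $H^0$ or a cokernel on $H^1$. The first gives a nonzero rational solution of the equation. By Serre duality, the second gives one of the dual equation.

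Now let $X$ be elliptic, and let $x'$ and $x''$ be the marked points that carry the entries $1$ and $-1$. Taking determinants gives $x'-x''=\pm(\deg\cW)\,q$. Distinct marked points lie in distinct orbits, so $x'=x''$ and $\deg\cW=0$. By Atiyah's classification \cite{At}, some twist of $\cW$ by a line bundle of degree zero has a nonzero section. Such a line bundle is isomorphic to its pullback by $\tau$. After changing $S$, we may therefore assume that
\[
\ell:=h^0(\cW)=h^1(\cW)>0 .
\]

The two maps $\varphi,\tau^*:H^j(\cW)\to H^j(\cW')$ are injective for $j=0$ and surjective for $j=1$. Since $\chi(\cW')=1$ and $h^0(\cW')\in\{\ell,\ell+1\}$, either $h^0(\cW')=\ell$ or $h^1(\cW')=\ell$. In the first case both maps are bijective on $H^0$, and an eigenvector of $\varphi^{-1}\tau^*$ spans a rank one submodule. In the second case both are bijective on $H^1$, and an eigenvector of the transpose spans a rank one submodule of the dual.
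\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sec:proof1}

The determinant condition is clearly necessary, and Proposition~\ref{prop:obstructed} rules out obstructed data.

Conversely, suppose that the determinant condition holds and that the datum is not obstructed. Let $\cN$ be the component of $\M_1$ given by Proposition~\ref{prop:existence}. By Proposition~\ref{prop:lower}, it has dimension at least $\pair{2\rho}\Lambda$. Since $\C$ is uncountable, $\cN$ is not a countable union of substacks of smaller dimension. Proposition~\ref{prop:parabolic} then shows that its very general point is irreducible and has local types exactly $\lambda_i$. Its formal types are the $b_e$, by Lemma~\ref{lem:formal}. This proves the first part.

If the formal types are strongly regular, Proposition~\ref{prop:reductive} shows in the same way that the Galois group of a very general point of $\cN$ contains $G'$. \qed

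\section{Proof of Theorem \ref{thm:large}}\label{sec:proof2}

Represent the $C$-equation by an element $\psi\in C(\C(z))$ whose divisor on $X$ is $\sum\det(\lambda_i)[x_i]$. We take $\delta$ trivial, and we change the representatives $b_e$ so that $\det b_e=\psi$. The connected center maps to $C$ by an isogeny. So this change can be made by a central gauge transformation followed by $t^\xi$, with $\xi$ in a fixed finite set. Only finitely many operators $\Ad b_e$ arise, and all the constants below depend only on these and on $G$.

\medskip\noindent\emph{Step 1: for $c$ large, every element of $K_eb_eK_e$ has formal type $b_e$.}
Write $b=b_e$ and $\Phi(\xi)=\Ad(b)^{-1}\xi^\tau-\xi$. There is an $l$ such that
\[
\Phi\bigl(t^{m-l}\fr g(\cO)\bigr)\supset t^m\fr g(\cO)\qquad\text{for all }m\gg0 .
\]
Indeed, after a finite extension of $F$, every difference module is an iterated extension of modules of rank one \cite{Pr,PS}. For these the assertion follows by solving for one coefficient at a time. It passes to extensions of modules, and it descends to $F$ by taking traces.

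Let $k\in K_m$. By a gauge transformation $\exp\xi$ with $\xi\in t^{m-l}\fr g(\cO)$, we can move $bk$ into $bK_{2m-l'}$, for a constant $l'$. If $m$ is large, the iteration converges to $b$. Finally, $K_ebK_e\subset bK_m$ for $c$ large. We fix such a $c\geq1$.

\medskip\noindent\emph{Step 2: if $N$ is large, $\M_c$ is not empty.}
The dominant coweights form a finitely generated monoid. So for large $N$ we can write
\[
\sum_i\lambda_i[x_i]=\sum_i\lambda_i'[x_i]+\sum_s\kappa[y_s],
\]
where the $\lambda_i'$ and $\kappa$ are dominant, $\kappa$ is not central, and the $y_s$ are $8c|W|\dim G'$ points among the $x_i$, with repetition allowed. Divide the $y_s$ into blocks of size $2c|W|$. In each block, label the points by elements $w_s\in W$, using every label $2c$ times, and put
\[
d=\prod_s(z-y_s)^{w_s\kappa}\in T(\C(z)).
\]
Since $\sum_ww\kappa$ is central, at each end $d$ is a central element times an element of $T(\cO)$.

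Let $u_\theta$ be the root subgroup of $\theta$, and let $f$ be a function on $\mathbb P^1$ with poles bounded by the $2c$ points labeled $1$. The restriction of $f$ to $cD$ can be prescribed arbitrarily. Let $d_1$ be the factor of $d$ that comes from these points. Then
\[
d_1u_\theta(f)=u_\theta\bigl(\theta(d_1)f\bigr)d_1,
\]
and $\theta(d_1)f$ is regular on $X$ because $\pair\theta\kappa\ge1$. Hence the types of $d\,u_\theta(f)$ on $X$ are bounded by the divisor $\sum\kappa[y_s]$ of the block.

Consider a product $\prod_jg_jd^{(j)}u_\theta(f_j)$ over $\dim G'$ blocks, with $g_j\in G'$. It can be rewritten as
\[
\Bigl(\prod_j\gamma_ju_\theta(f_j)\gamma_j^{-1}\Bigr)\gamma,
\]
where $\gamma_j=g_1d^{(1)}\cdots g_jd^{(j)}$ and $\gamma$ is the last $\gamma_j$. For general $g_j$, the lines $\Ad(\gamma_j)\fr g_\theta$ span $\fr g'$ at each end. By computing the differential at $f_j=0$, we see that the expression in parentheses then fills a dense constructible subset of the connected group $G'(\cO_{cD})$. With twice as many blocks it fills the whole group.

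We have enough blocks to do this twice. This gives two families $k\gamma$ and $k'\gamma'$, where $\gamma$ and $\gamma'$ are fixed, and where the restrictions of $k,k'\in G'(\C(z))$ to $cD$ are arbitrary. By Lemma~\ref{lem:start}, there is an $A_0$ with types $\lambda_i'$ on $X$ such that $\gamma A_0\gamma'$ has type $\lambda_e$ at each end. Multiplying by a constant, we make the determinant of this product equal to $\psi$. Then $\gamma A_0\gamma'\in G'(\cO)b_eG'(\cO)$ at each end. For suitable $k$ and $k'$, the element $k\gamma A_0k'\gamma'$ lies in $K_eb_eK_e$ at every end. It defines a point of $\M_c$.

\medskip\noindent\emph{Step 3: if $N$ is large, a very general point of $\M_c$ is an irreducible solution.}
Apply Lemmas~\ref{lem:MV} and~\ref{lem:upper} to $\M_0$, treating the ends like the other marked points and using only $\epsilon\le\dim G$. The map $\M_c\to\M_0$ has fibers of dimension at most $2c\dim G$. As in \eqref{eq:bound}, the points of $\M_c$ that reduce to a proper parabolic $P$ lie in countably many families of dimension at most
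\[
\pair{2\rho}\Lambda-\pair\rho{\Lambda-\mu}+(2c+1)\dim G,
\]
where $\mu\le\Lambda$ is a combination of coroots of the Levi quotient of $P$.

The number $\pair\rho{\Lambda-\mu}$ is at least the smallest coefficient of $\Lambda$ in the simple coroots. The inverse of the Cartan matrix has positive entries, so this coefficient tends to infinity with $\pair\rho\Lambda$. For large $N$, the reducible families thus have dimension less than $\pair{2\rho}\Lambda$.

The same is true of the irreducible points whose local type at some $x_i$ is smaller than $\lambda_i$, by Lemma~\ref{lem:upper} with $H=G$ and $\epsilon=0$. Proposition~\ref{prop:lower} and Step 1 complete the proof. \qed

\end{document}
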